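\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\etal}{\emph{et al.}}

\title{A Short Proof for Dominant Resource Fairness with Meta-Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dominant Resource Fairness with Meta-Types (DRF-MT) allocates resources among weighted agents with Leontief utilities, each of whom can use only some varieties of each resource. Yin, Wang, Zhang and Kroer showed that it is Pareto optimal, weighted envy-free and strategy-proof, and that it satisfies sharing incentive. We give a proof in which each property takes a few lines. The main observation is that a profitable misreport would put the truthful and the manipulated runs in a symmetric relation, which a single application of max-min fairness rules out. The proof needs no induction comparing the two runs, no case analysis and no matching theorem. It also covers misreports by coalitions and irrational data.
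\end{abstract}

\section{Introduction}

A hospital needs doctors and nurses in fixed proportions, but can employ only those who live nearby. A computing job needs processors and memory, but may run on only some processor models. Yin \etal~\cite{YWZK} modeled such problems by grouping resource types into meta-types and letting each agent name the types she accepts. Their mechanism, DRF-MT, solves a sequence of linear programs. Their main result is that it satisfies Pareto optimality, weighted envy-freeness, strategy-proofness and sharing incentive.

The original proof has three main sources of complexity. First, it tracks exhausted resources as well as eliminated agents. Second, for strategy-proofness it shows by induction that two runs agree until the misreporting agent is eliminated, and then treats four cases. Third, for sharing incentive it cuts supplies and demands into equal pieces and applies Hall's theorem, which requires rational data.

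In this paper we avoid all three. We use two inequalities about the output: it is max-min fair, and no report can value an agent's bundle above the level at which she was eliminated. Pareto optimality and envy-freeness follow directly. Strategy-proofness reduces to the argument that a max-min fair vector is unique. For sharing incentive, the agents' own contributions are already a feasible solution of the first linear program. The proof is self-contained and applies to the full model, with zero demands, a separate weight for each meta-type, and misreports of both demands and acceptable types.

\section{Related Work}

Ghodsi \etal~\cite{DRF} introduced Dominant Resource Fairness. Parkes \etal~\cite{PPS} added weights and zero demands and proved group strategy-proofness; the incentive proof in~\cite{YWZK} is adapted from theirs. Li and Xue~\cite{LX} studied egalitarian rules for generalized Leontief preferences. For a single kind of resource with restricted access, incentive properties of the leximin rule were proved by Bogomolnaia and Moulin~\cite{BM}, Ghodsi \etal~\cite{Choosy} and Li \etal~\cite{LPS}.

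The closest general result is due to Kurokawa \etal~\cite{KPS}. They showed that leximin is Pareto optimal, envy-free, proportional and group strategy-proof on every domain satisfying four axioms. Their agents are unweighted, so their theorem as stated does not cover DRF-MT. Our Fact~\ref{fact:cap} is a weighted form of their optimal utilization axiom. Comparing two outcomes through convexity and a worst-off affected agent is also an idea from this line of work, and we do not claim it.

The property in Claim~\ref{claim:maxmin} is the classical definition of max-min fairness~\cite{BG}. Radunovi\'c and Le Boudec~\cite{RL} showed that max-min fair vectors are unique, and that repeated optimization computes them on compact convex sets. We reprove the little that we need. Our contribution is the reduction of the whole theorem to these elementary ingredients, in particular through the symmetric relation~\eqref{eq:sign}.

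\section{Problem Formulation}

We use the model of~\cite{YWZK}. A set $R$ of $m$ divisible resource types is partitioned into \emph{meta-types} $\Omega_1,\dots,\Omega_L$. Type $r$ has supply $S_r>0$, and $N$ is a set of $n$ agents. A \emph{bundle} is a vector $b\in\mathbb R_{\ge0}^R$, and we write $b(A)=\sum_{r\in A}b_r$. An \emph{allocation} is a family of bundles $z=(z_i)_{i\in N}$ with $\sum_i z_{ir}\le S_r$ for all $r$. The set of allocations is convex and compact, and does not depend on what the agents report.

A \emph{report} of agent $i$ consists of demands $d_{il}\ge0$, with $L_i=\{l:d_{il}>0\}$ nonempty, and a nonempty \emph{demand group} $g^i_l\subseteq\Omega_l$ for each $l\in L_i$. It defines the utility
\[
u_i(b)=\min_{l\in L_i}\frac{b(g^i_l)}{d_{il}}.
\]
Agent $i$ also has fixed weights $w_{il}\ge0$, which are positive for $l\in L_i$.\footnote{Positivity is implicit in~\cite{YWZK}. An agent who demands a meta-type for which she has weight zero imposes no constraint on the linear programs, and is set aside with an empty bundle. Such a report never pays, and sharing incentive promises such an agent nothing.} We will not need supplies or weights to sum to one.

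\subsection{Desirable Properties}

Let $x$ be the output of the mechanism under truthful reports. As in~\cite{YWZK}, all properties refer to the fractional allocation, before any rounding.

\paragraph{Pareto optimality.} No allocation $z$ has $u_i(z_i)\ge u_i(x_i)$ for all $i$ with at least one inequality strict.

\paragraph{Weighted envy-freeness.} Let $x_{j\to i}$ be the bundle $x_j$ with its coordinates in each $\Omega_l$ multiplied by $w_{il}/w_{jl}$. (If $w_{jl}=0$, these coordinates will be zero, and we leave them so.) We require $u_i(x_{j\to i})\le u_i(x_i)$ for all $i,j$.

\paragraph{Strategy-proofness.} No agent can increase her true utility by misreporting her demands, her groups, or both. \emph{Group strategy-proofness} is the stronger requirement that no nonempty coalition can misreport so that every member strictly gains.

\paragraph{Sharing incentive.} Suppose the supply is pooled from the agents, with agent $i$ contributing a bundle $e_i$. Her accessible contribution to $l\in L_i$ is $s_{il}=e_i(g^i_l)$. We require $u_i(x_i)\ge u_i(e_i)=\min_{l\in L_i}s_{il}/d_{il}$ for all $i$.

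\section{Dominant Resource Fairness with Meta-Types}

We first rescale the utilities. Put
\[
\rho_i=\min_{l\in L_i}\frac{w_{il}}{d_{il}},\qquad
a_{il}=\rho_i d_{il},\qquad
v_i(b)=\frac{u_i(b)}{\rho_i}=\min_{l\in L_i}\frac{b(g^i_l)}{a_{il}}.
\]
We call $v_i(b)$ the \emph{level} of $b$ for agent $i$. The function $v_i$ is concave and nonnegative, and it ranks bundles as $u_i$ does. A meta-type attaining the minimum in $\rho_i$ is \emph{dominant}, so
\begin{equation}\label{eq:dom}
a_{il}\le w_{il}\ \text{ for every $l$, with equality when $l$ is dominant.}
\end{equation}

DRF-MT starts with every agent active. In round $t=1,2,\dots$, with active set $N_t$, it solves the following linear program over $y\in\mathbb R$ and allocations $z$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\max\ \ & y\\
\text{s.t. }\ & z_i(g^i_l)\ge y\,a_{il} && (i\in N_t,\ l\in L_i),\\
& z_i(g^i_l)\ge \gamma_i\,a_{il} && (i\notin N_t,\ l\in L_i).
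\end{aligned}
\end{equation}
The constraints of agent $i$ say that $v_i(z_i)\ge y$ if she is active, and $v_i(z_i)\ge\gamma_i$ otherwise. Let $y_t$ be the optimal value.

\begin{definition}
An active agent $i$ is \emph{blocked} in round $t$ if $v_i(z_i)=y_t$ for every optimal allocation $z$ of that round.
\end{definition}

The mechanism eliminates a nonempty set of blocked agents and sets $\gamma_i=y_t$ for each of them. When no active agent remains, it takes an optimal allocation of the last round and discards the surplus (see Section~\ref{sec:surplus}). Thus the output $x$ gives agent $i$ exactly $\gamma_i a_{il}$ from $g^i_l$ for each $l\in L_i$, and nothing else. In particular $v_i(x_i)=\gamma_i$.

\begin{fact}\label{fact:rounds}
The mechanism is well defined. An allocation $z$ is optimal in round $t$ if and only if $v_j(z_j)\ge\min\{\gamma_j,y_t\}$ for every $j\in N$.
\end{fact}

\begin{proof}
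Each program is bounded, the first is feasible, and an optimal solution of one is feasible for the next. Hence $y_1\le y_2\le\cdots$. Some active agent is always blocked. Otherwise, choose for each active agent an optimal allocation in which her level exceeds $y_t$; by concavity, their average has all active levels above $y_t$, contradicting optimality. Finally, $\gamma_j\le y_t$ for $j\notin N_t$ and $\gamma_j\ge y_t$ for $j\in N_t$, which gives the stated form of the constraints.
\end{proof}

Our results hold however the blocked agents and the final allocation are chosen. Yin \etal\ describe two elimination rules. Their definition removes every agent who has a constraint that is always tight, or equivalently a group that is always exhausted. Their implementation removes every \emph{priced} agent, meaning an active agent with a positive multiplier on one of her constraints in a given optimal dual solution. The next claim shows that both rules are covered and recovers their bound on the number of rounds. It is not used in the four main proofs, and we prove it in Appendix~\ref{app:rules}.

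\begin{claim}\label{claim:rules}
\begin{enumerate}
\item[(a)] For an active agent the following are equivalent: she is blocked; one of her constraints is tight in all optimal solutions; one of her groups is exhausted in all optimal solutions.
\item[(b)] Every round has a priced agent, and every priced agent is blocked.
\item[(c)] If every round eliminates at least the priced agents, there are at most $\min\{m,n\}$ rounds.
\end{enumerate}
\end{claim}

We now prove the two inequalities. The first says that an agent can be helped only at the expense of someone whose level is no higher than hers.

\begin{claim}\label{claim:maxmin}
If $z$ is an allocation and $v_i(z_i)>\gamma_i$, then some agent $j$ has $v_j(z_j)<\gamma_j\le\gamma_i$.
\end{claim}

\begin{proof}
Suppose there is no such $j$, and let $z^\varepsilon=(1-\varepsilon)x+\varepsilon z$ for a small $\varepsilon>0$. By concavity,
\[
v_j(z^\varepsilon_j)\ge(1-\varepsilon)\gamma_j+\varepsilon\,v_j(z_j)\qquad(j\in N).
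\]
The right side is at least $\gamma_j$ when $\gamma_j\le\gamma_i$, by assumption. It is at least $\gamma_i$ when $\gamma_j>\gamma_i$, because $\varepsilon$ is small. By Fact~\ref{fact:rounds}, $z^\varepsilon$ is optimal in the round that eliminates $i$. But $v_i(z^\varepsilon_i)>\gamma_i$, so $i$ is not blocked in that round, a contradiction.
\end{proof}

The second inequality holds for reports other than those submitted.

\begin{fact}\label{fact:cap}
Let $\hat v_i$ be the level function of any report of agent $i$. Then $\hat v_i(x_{j\to i})\le\gamma_j$ for every agent $j$. In particular, $\hat v_i(x_i)\le\gamma_i$.
\end{fact}

\begin{proof}
Let $l$ be dominant for that report. By~\eqref{eq:dom}, $x_j(\Omega_l)=\gamma_j a_{jl}\le\gamma_j w_{jl}$. By~\eqref{eq:dom} for that report, $\hat v_i(x_{j\to i})\le x_{j\to i}(\Omega_l)/w_{il}\le\gamma_j$.
\end{proof}

The main theorem consists of the following four statements.

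\begin{lemma}\label{lem:po}
The output of DRF-MT is Pareto optimal.
\end{lemma}

\begin{lemma}\label{lem:ef}
The output of DRF-MT is weighted envy-free.
\end{lemma}

\begin{lemma}\label{lem:sp}
DRF-MT is group strategy-proof, and hence strategy-proof.
\end{lemma}

\begin{lemma}\label{lem:si}
If $w_{il}=s_{il}$ for all $i\in N$ and $l\in L_i$, then DRF-MT satisfies sharing incentive.
\end{lemma}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Lemma~\ref{lem:po}]
By Claim~\ref{claim:maxmin}, an allocation that is better than $x$ for one agent is worse for another.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ef}]
If $i$ envies $j$, then $\gamma_i<v_i(x_{j\to i})\le\gamma_j$ by Fact~\ref{fact:cap}. Since $v_i(x_{j\to i})>0$, the bundle $x_j$ contains a positive amount from every group of $i$. Transferring all of $x_j$ to $i$ therefore raises the level of $i$. It harms only $j$, and $\gamma_j>\gamma_i$. This contradicts Claim~\ref{claim:maxmin}.
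\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sp}]
Suppose a nonempty coalition misreports and every member strictly gains. Write $v',x',\gamma'$ for the manipulated run. An agent $j$ outside the coalition has $v'_j=v_j$, so $v_j(x'_j)=\gamma'_j$ and $v'_j(x_j)=\gamma_j$. For a member $j$, her gain and Fact~\ref{fact:cap}, applied to each run, give
\[
v'_j(x_j)\le\gamma_j<v_j(x'_j)\le\gamma'_j.
\]
Hence $\gamma\ne\gamma'$, and every agent $j$ satisfies
\begin{equation}\label{eq:sign}
\sgn\bigl(v_j(x'_j)-\gamma_j\bigr)=\sgn(\gamma'_j-\gamma_j),\qquad
\sgn\bigl(v'_j(x_j)-\gamma'_j\bigr)=\sgn(\gamma_j-\gamma'_j).
\end{equation}
In words, under either report she prefers the run that assigns her the higher level.

Among the agents with $\gamma_i\ne\gamma'_i$, choose $i$ to minimize $\min\{\gamma_i,\gamma'_i\}$. Relation~\eqref{eq:sign} is symmetric in the two runs and Claim~\ref{claim:maxmin} holds for both, so we may assume $\gamma_i<\gamma'_i$. Then $v_i(x'_i)>\gamma_i$ by~\eqref{eq:sign}, and Claim~\ref{claim:maxmin} gives an agent $j$ with $v_j(x'_j)<\gamma_j\le\gamma_i$. By~\eqref{eq:sign} again, $\gamma'_j<\gamma_j\le\gamma_i$, contradicting the choice of $i$.
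\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:si}]
The contributions $(e_i)_{i\in N}$ form an allocation. The choice of weights gives $u_i(e_i)=\rho_i$, that is, $v_i(e_i)=1$ for all $i$. So $y=1$ is feasible in the first round, and $v_i(x_i)=\gamma_i\ge y_1\ge1=v_i(e_i)$.
\end{proof}

\subsection{Discarding the Surplus}\label{sec:surplus}

Yin \etal\ treat the allocation constraints of the output as equalities (their Fact~1). An arbitrary optimal solution of~\eqref{eq:lp} need not satisfy all of them with equality, so we have made the discarding step explicit. It changes no agent's reported utility. Indeed, an optimal allocation of the last round is optimal in every round by Fact~\ref{fact:rounds}, so it gives each agent $i$ level exactly $\gamma_i$.

The theorem is false without this step. Take two meta-types, each a single type of supply $1$, and three agents with all weights $1/3$ and demands $(2,1)$, $(1,4)$, $(1,4)$. The output is $x_1=(2/5,1/5)$ and $x_2=x_3=(1/10,2/5)$. The linear program also allows the unused $2/5$ of the first resource to go to agent~2. Agent~1 would value the resulting bundle $(1/2,2/5)$ at $1/4$, and her own at only $1/5$.

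\appendix

\section{Proof of Claim~\ref{claim:rules}}\label{app:rules}

Parts (a) and (b) follow the arguments of~\cite{YWZK}.

\begin{proof}
(a) A constraint that is always tight blocks its agent. Conversely, if each of her constraints is slack in some optimal solution, then all are slack in the average of these solutions, and she is not blocked. Now fix one of her groups. If the group has unused supply in an optimal solution, she can take it and make the constraint slack. If the constraint is slack, she can return a little and leave unused supply in the group. Both changes preserve optimality.

(b) Let $q_{il}\ge0$ and $p_r\ge0$ be the optimal multipliers of the agents' constraints and the supply constraints. The dual constraint for $y$ is $\sum_{i\in N_t}\sum_{l\in L_i}a_{il}q_{il}=1$, so some active agent has $q_{il}>0$. By complementary slackness, a constraint with $q_{il}>0$ is tight in all optimal solutions.

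(c) There are at most $n$ rounds, since each eliminates an agent. The output $x$ is optimal in every round by Fact~\ref{fact:rounds}. So dual feasibility and complementary slackness give, for the multipliers of any round,
\begin{equation}\label{eq:cs}
q_{il}\le p_r\ \text{ for all } r\in g^i_l,\quad\text{with equality if } x_{ir}>0.
\end{equation}
For each round $t$, choose a priced agent $i_t$, a group of hers with positive multiplier, and a type $r_t$ in that group with $x_{i_tr_t}>0$. Such a type exists because an equal split of the supply shows that $y_1>0$. Suppose $r_s=r_t=r\in\Omega_l$ with $s<t$. In round $s$, \eqref{eq:cs} gives $0<q_{i_sl}\le p_r=q_{i_tl}$. Then $i_t$ was already priced and eliminated in round $s$, a contradiction. The types $r_t$ are therefore distinct, and there are at most $m$ rounds.
\end{proof}

\section{Proportionality}

Yin \etal\ also prove a conditional proportionality guarantee, again by Hall's theorem. It too has a short proof, valid for real data. Let $\pi_i$ be the bundle with $\pi_{ir}=w_{il}S_r$ for $r\in\Omega_l$, and write $S(A)=\sum_{r\in A}S_r$. In our notation, their Assumption~1 reads
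\begin{equation}\label{eq:assume}
S\Bigl(\bigcup_{i\in N'}g^i_l\Bigr)\ \ge\ \Bigl(\max_{k\in N}v_k(\pi_k)\Bigr)\sum_{i\in N'}a_{il}
\qquad\text{for all $l$ and all } N'\subseteq\{i:l\in L_i\}.
\end{equation}

\begin{lemma}
If \eqref{eq:assume} holds, then $u_k(x_k)\ge u_k(\pi_k)$ for every agent $k$.
\end{lemma}

\begin{proof}
Take optimal multipliers for the first round. Choose $l$ with $N'=\{i:q_{il}>0\}$ nonempty, and let $B=\bigcup_{i\in N'}g^i_l$. By~\eqref{eq:cs}, every $r\in B$ has $p_r>0$. Hence $x$ exhausts $r$ and, by~\eqref{eq:cs} again, gives it only to members of $N'$. Their constraints for $l$ are tight, so $S(B)=y_1\sum_{i\in N'}a_{il}$. Now~\eqref{eq:assume} gives $v_k(\pi_k)\le y_1\le\gamma_k=v_k(x_k)$ for every $k$.
\end{proof}

\end{document}
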